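# Rotation-driven optical pumping of ¹³C nuclear spin polarization in diamond at high field and arbitrary orientation

Claude

*Autonomous unpublished manuscript*

Cross relaxation between optically pumped nitrogen-vacancy (NV) centers and substitutional nitrogen (P1 centers) polarizes ¹³C spins without microwaves. Established protocols need a field near 51 mT and work well only for NV axes within about 20° of it. Here I show theoretically that rotating the sample in a fixed field of several tesla lifts both restrictions. The NV–P1 detuning and the optically induced NV population difference reverse together at the magic angle, so all adiabatic passages through this angle polarize the carbons in the same direction. Under continuous light and spinning perpendicular to the field, 82% of the NV axes take part, including at least two of the four in every crystallite. For ideal pumping, each drives its carbons to a polarization between 39% and 67%, and an explicit lower bound holds at finite pumping and relaxation rates. These are leading-order results for NV–P1 pairs. The bulk polarization also depends on nuclear relaxation and is only estimated.

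## I. INTRODUCTION

Even inside a superconducting magnet, ¹³C spins at room temperature are polarized to only a few parts per million. Optically pumped NV centers can raise this figure by orders of magnitude. With microwaves, bulk values of 5–6% have been reported in single crystals [1,2]. Powders are harder because the NV spectrum depends strongly on orientation. This has motivated low-field frequency sweeps [3], broadband pulses combined with sample rotation [4], and a search for more isotropic defects [5]. Light alone can polarize stationary crystals at high field, but with a strong orientation dependence [6].

Pagliero et al. [7] and Wunderlich et al. [8] identified a microwave-free route based on NV–P1 cross relaxation near 51 mT. Ref. [7] reports about 3% polarization in the illuminated volume, for misalignments up to 17° provided the field is retuned. The sign reverses upon a 0.3 mT shift, and the accompanying cluster model gives 10–20% for the coupled carbon. Field sweeps later removed the need for fine tuning [9,10]. Zangara et al. [9] calculate nearly complete transfer for an aligned cluster, but find the process confined to a cone of about 20°. Such a cone contains 6% of the NV axes in a powder. Most recently, Debadatta et al. [11] solved the static, aligned cluster in closed form.

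Polarization by rotation also has a history. It underlies the spin refrigerator [12] and the cross effect under magic-angle spinning (MAS) [13]. Closest to the present work, Kundu et al. [14] proposed microwave-free MAS polarization with biradicals whose electrons are polarized by a chromophore. I also recall, without being able to supply a reference, a report of light-induced ¹³C signals from spinning diamond particles. I therefore claim no priority for combining light with spinning.

It is not evident that this combination can be efficient for NV centers. At high field, light gives them no net magnetization. The population difference it does create averages to zero in a powder and vanishes at the very orientation where the NV and P1 are resonant. Here I show that the pair dynamics rectifies this population difference. The new results are a sign rule valid for arbitrary motion and illumination, a polarization bound uniform in crystallite orientation, and closed forms for the limiting polarization. No experiments or simulations are reported.

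## II. THEORETICAL RESULTS

Let $\theta$ be the angle between the NV axis and the field, and define

$$L=\tfrac12(3\cos^2\theta-1).$$

I use angular frequencies, with $D=2\pi\times2.87$ GHz the zero-field splitting and $\omega_e$, $\omega_C$ the electron and ¹³C Larmor frequencies. Apart from hyperfine shifts, an NV transition matches the P1 transition when (Appendix B)

$$\omega_e=D\,\frac{\sqrt{1+8L}}{6|L|}.\tag{1}$$

This gives 51 mT at $\theta=0$ and 90 mT at 40°, in agreement with Ref. [9]. It diverges at the magic angle, 54.7°. A field along [100] makes this angle with all four NV axes, so the worst misalignment is larger than the 35° assumed in Ref. [7], and retuning cannot cover every orientation. The divergence also shows that a resonance exists near $L=0$ in any strong field. A stationary crystal gains little from it because optical pumping is ineffective there.

Now let $\omega_e\gg D$ and let the crystal rotate. With both electron spins quantized along the field, the six pair states $|m_S,m_S'\rangle$ fall into three classes:

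$$a_\pm=|0,\pm\tfrac12\rangle,\qquad b_\pm=|\pm1,\mp\tfrac12\rangle,\qquad c_\pm=|\pm1,\pm\tfrac12\rangle .$$

Their total populations are $n_a$, $n_b$ and $n_c$. The dipolar interaction couples $a_\pm$ to $b_\pm$ with a matrix element $J$ and leaves $c_\pm$ uncoupled. Up to small offsets, $b_\pm$ lies an energy $DL$ above $a_\pm$. Each sign change of $L$, which I call a passage, thus sweeps both doublets through an avoided crossing at the rate $v=D|\dot L|$.

I work to leading order under four conditions:

1. The field is high, $D\ll\omega_e$.
2. The crossing region $|L|\lesssim\kappa$ is narrow and is fully traversed. Its width is set by $\omega_C$ and the offsets, with $\kappa\lesssim0.1$ at 7 T.
3. The electron passages are adiabatic. The probability $e^{-2\pi J^2/v}$, summed over the passages within an optical pumping time, is negligible.
4. The carbons are weakly coupled. Their hyperfine couplings are much smaller than $\omega_C$, and they flip rarely per passage and per pumping time.

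Appendix A shows that a passage then exchanges $n_a$ and $n_b$. If $2|J|<\omega_C$, it also changes the polarization $P_C$ of a nearby carbon by

$$\Delta P_C=2pN\,(P^*-P_C),\qquad P^*=\frac ZN,\qquad p=\frac{\pi J^2A_\perp^2}{2\omega_C^2\,v\sqrt{1-4J^2/\omega_C^2}}.\tag{2}$$

Here $N=n_a+n_b$, and $Z=s(n_a-n_b)$, with $s=\operatorname{sgn}L$, is the excess population of the lower energy branches. $A_\perp$ is the transverse part of the difference between the carbon's hyperfine couplings to the two electrons. Each passage moves $P_C$ toward $P^*$, so the long-time polarization is a weighted mean of $P^*$ over the passages. The couplings only set the weights.

The first result is that **$P^*$ is never negative, for any rotation path, illumination schedule, and NV and P1 relaxation rates.**

The second result is quantitative. Suppose light resets the NV at a constant rate $R$ with efficiency $\varepsilon$, as specified below. Let $\Gamma/3$ be the relaxation rate between any two NV levels and $\Gamma'$ the P1 flip rate. If $L(t)$ has period $T$, and $M$ is the time average of $|L|$, then at long times

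$$P_C\ \ge\ \frac{3\eta M}{2+\eta M},\qquad \eta=\frac{\varepsilon RT}{e^{(R+\Gamma+\Gamma')T}-1}.\tag{3}$$

In the limit $\Gamma,\Gamma'\ll R\ll1/T$, with $\bar L$ the time average of $L$,

$$P_C\ \to\ \frac{3\varepsilon M}{2+\varepsilon\bar L}.\tag{4}$$

Neither expression contains the field, the spin couplings, or the nitrogen nuclear states. Nor does $D$ appear, so the thermal drift of the matching condition discussed in Ref. [7] has no effect at this order.

To derive these statements, I first specify the optical pumping. The overlaps of the Zeeman states with the zero-projection state along the NV axis are $w_0=\cos^2\theta$ and $w_{\pm1}=\frac12\sin^2\theta$, so that $w_0-w_1=L$. Let light remove population from level $m$ at a rate $f_m$ and return it to level $m'$ with probability $r_{m'}$. I assume only that $f_m$ is a non-increasing function of $w_m$ and $r_m$ a non-decreasing one. Then

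$$s(r_0-r_1)\ge0,\qquad s(f_1-f_0)\ge0.\tag{5}$$

The Lindblad operators of Ref. [7] give $f_m=R(1-w_m)$ and $r_m=w_m$, which satisfy Eq. (5). So does the standard intersystem-crossing model [15] at high field and low power.

Between passages, counting the transitions among the six states gives

$$\begin{aligned}
\dot n_a&=f_1r_0(n_b+n_c)-2f_0r_1n_a-\Gamma(n_a-\tfrac13),\\
\dot n_b&=f_0r_1n_a-f_1r_0n_b+(f_1r_1+\Gamma')(n_c-n_b)-\Gamma(n_b-\tfrac13).
\end{aligned}\tag{6}$$

The equation for $n_c$ follows by interchanging $b$ and $c$. These equations hold whatever the P1 polarization. In terms of $x=n_a-n_c$ and $y=n_c-n_b$, they read

$$\begin{aligned}
\dot y&=-(f_1+\Gamma+2\Gamma')\,y,\\
\dot x&=-(3f_0r_1+\Gamma)\,x+\Gamma'y+f_1(r_0-r_1)(n_b+2n_c)+3r_1(f_1-f_0)\,n_c,
\end{aligned}\tag{7}$$

where I used $r_0+2r_1=1$.

Suppose $sx\ge0$ and $sy\ge0$, as is true for an initially unpolarized pair. The first line of Eq. (7) preserves the sign of $y$. By Eq. (5), every source term in the second line then has the sign of $s$, so $sx$ also stays non-negative. At a passage, exchanging $n_a$ and $n_b$ maps $(x,y,s)$ to $(-y,-x,-s)$, which preserves both inequalities. Hence they hold at all times. With $X=x-y$ it follows that

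$$Z=s(x+y)\ \ge\ |X|,\qquad N=\frac{2+X}{3},\qquad P^*=\frac{3Z}{2+X}\ \ge\ \frac{3Z}{2+Z}\ \ge\ 0.\tag{8}$$

This proves the sign rule. Near 51 mT, light favors the same state on both sides of the crossing, so symmetric sweeps with symmetric illumination cancel [9]. Here the favored state changes exactly when the level order does, and light always feeds the lower branch.

For Eqs. (3) and (4), I take the reset model $f_m=R$, $r_m=\varepsilon w_m+(1-\varepsilon)/3$. Both $Z$ and $X$ are continuous at the passages, and Eq. (7) becomes

$$\begin{aligned}
\dot Z&=-(R+\Gamma)Z-\Gamma'sy+\varepsilon R\,|L|,\\
\dot X&=-(R+\Gamma)X+3\Gamma'y+\varepsilon R\,L .
\end{aligned}\tag{9}$$

The source of $Z$ is $|L|$, which is why it survives averaging. Since $0\le sy\le Z$, we have $\dot Z\ge-\Lambda Z+\varepsilon R|L|$ with $\Lambda=R+\Gamma+\Gamma'$. At long times, therefore,

$$Z(t)\ \ge\ \varepsilon R\int_0^\infty e^{-\Lambda\tau}|L(t-\tau)|\,d\tau\ \ge\ \varepsilon RMT\sum_{k\ge1}e^{-k\Lambda T}=\eta M.$$

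Together with Eq. (8), this proves Eq. (3). When $\Gamma,\Gamma'\ll R\ll1/T$, both $Z$ and $X$ vary only by $O(RT)$ within a period. Averaging Eq. (9) over a period then gives $Z\to\varepsilon M$ and $X\to\varepsilon\bar L$, which proves Eq. (4).

The main application is uniform spinning about an axis perpendicular to the field. For an NV axis at an angle $\beta$ to the rotor axis, and rotor phase $\varphi$,

$$L=h-\tfrac12+h\cos2\varphi,\qquad h=\tfrac34\sin^2\beta,$$

and $T$ is half the rotor period. Passages occur whenever $\beta>35.3^\circ$, which includes a fraction $\sqrt{2/3}\approx82\%$ of all axes. The four NV axes of a crystallite are 70.5° apart. At least three therefore qualify, or two if the rotor axis lies exactly along $\langle110\rangle$.

Appendix B shows that $M\ge0.235$ for all these axes, so Eq. (3) gives a bound common to every crystallite orientation. For $\varepsilon=1$, Eq. (4) becomes

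$$P_C=\frac{12}{\pi(3+2h)}\left[\sqrt{h-\tfrac14}+\left(h-\tfrac12\right)\arcsin\left(1-\frac1{2h}\right)\right],\qquad 0.39\le P_C\le0.673 .\tag{10}$$

Even the least favorable participating axis thus has a limit about twice the 20% calculated in Ref. [7] for an aligned center under strong illumination.

Two other motions follow at once. Under MAS, $\bar L=0$, so every NV axis not parallel to the rotor undergoes passages. Equation (4) gives $P_C=3\varepsilon M/2$. The spherical average of $|L|$ is $2/(3\sqrt3)$, so the mean over NV axes is $\varepsilon/\sqrt3\approx0.58\,\varepsilon$. For reaching bulk carbons, however, perpendicular spinning is preferable. It retains half of the ¹³C–¹³C dipolar coupling, which MAS averages out.

A single crystal can instead be rocked so that the field runs along $(1,1,z)$, with $z$ oscillating between 0 and 2. The $[111]$ axis keeps $L\ge\frac12$, while $[1\bar11]$ and $[\bar111]$ keep $L\le-\frac16$. Only $[11\bar1]$ has a passage, at $z=\frac12$. Let the light be on only at $z=2$, where this axis has $L=-\frac12$. If electron relaxation is negligible, Eq. (9) gives $Z=-X=\varepsilon/2$, and

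$$P_C=\frac{3\varepsilon}{4-\varepsilon}.\tag{11}$$

This is unity for $\varepsilon=1$. The complete transfer calculated in Ref. [9] is thus available at high field without a field sweep.

The conditions above are compatible with ordinary equipment. Take 7 T ($\omega_C/2\pi=75$ MHz) and perpendicular spinning at $\omega_r/2\pi=5$ kHz. Then $v\le\sqrt2D\omega_r=8\times10^{14}$ s⁻², and a passage is more than 99% adiabatic for $|J|/2\pi\ge4$ MHz. The active couplings span 4–37 MHz, corresponding to pairs roughly 1–2 nm apart. By the calibration of Ref. [7], $R=5\times10^3$ s⁻¹ requires under 1 μW/μm². With $\Gamma+\Gamma'=10^3$ s⁻¹ and $\varepsilon=1$, the conservative bound (3) already gives 20% for every participating axis.

It remains to pass from coupled carbons to the bulk. Without nuclear relaxation, the bounds extend to any finite network connected to active pairs by spin diffusion. To see this, suppose the smallest steady-state polarization lay below every $P^*$. That site could not be pumped, and its neighbors would have to share its value. Repeating the argument until a pumped site is reached gives a contradiction.

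With a nuclear relaxation time $T_1$ and fast spin diffusion, summing Eq. (2) over carbons gives instead

$$P_{\rm bulk}=\bar P^*\,\frac{WT_1}{1+WT_1},\qquad W=\frac{\pi^2\bar NJ_0}{4\sqrt3\,\omega_CD}\,\frac{\rho_{\rm NV}}{\rho_C}\sum_j\langle A_{\perp,j}^2\rangle .\tag{12}$$

Bars denote rate-weighted means, the $\rho$ are number densities, and the sum runs over the carbons around one NV. The expression for $W$ is a powder average for randomly placed defects, and $J_0$ is the typical nearest-P1 coupling (Appendix B).

The following numbers are estimates only. Take 10 ppm NV, 20 ppm P1 and $\bar N\approx2/3$, and count the carbons beyond a diffusion barrier of radius $r_c$. At 7 T this gives $W\approx2\times10^{-5}\,(1\text{ nm}/r_c)^3$ s⁻¹. For the 15-minute $T_1$ of Ref. [7] and $r_c$ between 1 and 0.5 nm, the bulk reaches 2–13% of $\bar P^*$. This amounts to a polarization of order 1%, produced inside the NMR magnet.

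Several effects lie outside the pair model:

- More distant P1 centers exchange with the NV at a typical rate $2\pi J_0^2/(\sqrt3D)$. This is about 350 s⁻¹ at 20 ppm but $4\times10^3$ s⁻¹ at 70 ppm, and it must stay well below $R$.
- Rotation can shorten $T_1$ through P1–P1–¹³C crossings, as it does for nitroxides [16]. Fields where $\omega_C$ matches a difference of P1 lines, notably 7.6–10.6 T, should be avoided.
- Photo-induced charge transfer may lower $\varepsilon$ in close pairs.

## III. CONCLUSIONS

Rotation frees NV–P1 optical pumping from its matching field and its alignment cone. The sign of the ¹³C polarization is fixed by an ordering of populations that light, relaxation and adiabatic passages all preserve. In the pair model with ideal pumping, every crystallite of a spinning powder has a limiting polarization of at least 39%, and a rocked single crystal has a limit of 100%. The usable fraction of NV axes grows from about 6% to 82%, or to nearly all of them under MAS.

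The advance is theoretical, and it does not establish a bulk polarization above the measured 5–6% [1,2]. That would depend on $WT_1$ under rotation and illumination, which must be measured. Corrections from the finite width of the crossing may also be appreciable for axes that barely reach the magic angle. The sign rule offers a direct test: the pumped ¹³C signal should have the sign of the thermal signal and keep it when the field or the sense of rotation is changed.

## APPENDIX A

For $\omega_e\gg D$, the secular part of the cluster Hamiltonian of Ref. [7] is, up to a constant,

$$\begin{aligned}
H={}&\omega_e(S_z+S_z')+\zeta S_z+DL\,S_z^2+K\left[S_zS_z'-\tfrac14(S_+S_-'+S_-S_+')\right]\\
&-\omega_CI_z+S_z\,\mathbf A\cdot\mathbf I+S_z'\,\mathbf A'\cdot\mathbf I .
\end{aligned}\tag{A.1}$$

Here $K=C_e(1-3\cos^2\vartheta)/r^3$ for a pair of length $r$ at an angle $\vartheta$ to the field, with $C_e/2\pi=52$ MHz nm³. The offset $\zeta$ collects the nitrogen hyperfine shifts (up to about 114 MHz), the $g$-factor difference (about 40 MHz at 7 T), and terms of order $D^2/\omega_e$. Thermal polarizations are neglected.

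$H$ conserves $S_z+S_z'$. In the doublet $\{a_\pm,b_\pm\}$, with Pauli operators such that $\tau_z=+1$ on $a_\pm$,

$$H_\pm=-\frac{\delta_\pm}{2}\tau_z+J\tau_x-\omega_CI_z\mp\tfrac12\tau_z(\mathbf A-\mathbf A')\cdot\mathbf I\pm\tfrac12\mathbf A\cdot\mathbf I,\tag{A.2}$$

where $\delta_\pm=DL\pm\zeta-K/2$ and $J=-\sqrt2K/4$. This has the form of the integrated solid effect [17], and its treatment below is standard [11,13,17].

The electronic part has a lower branch $\ell$ and an upper branch $u$, separated by $\Omega=(\delta_\pm^2+4J^2)^{1/2}$. The probability of changing branch in a passage is $e^{-2\pi J^2/v}$ [18]. When it is negligible, $a_\pm$ and $b_\pm$ exchange populations.

The states $|\ell,\downarrow\rangle$ and $|u,\uparrow\rangle$ are degenerate when $\Omega=\omega_C$. This happens twice per passage if $2|J|<\omega_C$. The opposite process, $|\ell,\uparrow\rangle\to|u,\downarrow\rangle$, costs $\Omega+\omega_C$ and is never resonant. Since $|\langle u|\tau_z|\ell\rangle|=2|J|/\Omega$, the matrix element and sweep rate at resonance are

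$$V=\frac{|J|A_\perp}{2\omega_C},\qquad |\dot\Omega|=v\sqrt{1-4J^2/\omega_C^2},$$

with $A_\perp=|(\mathbf A-\mathbf A')_\perp|$. The flip probability $p=2\pi V^2/|\dot\Omega|$ is that of Eq. (2), and is the same in both doublets to leading order. The phase between the two resonances is of order $\omega_C^2/v\gg1$, and I average over it.

By condition 4, the carbon and electron populations factorize. Each resonance therefore changes $P_C$ by

$$2p\left[n_\ell\,\frac{1-P_C}{2}-n_u\,\frac{1+P_C}{2}\right].$$

Summing over the two resonances and the two doublets gives Eq. (2).

Three omitted effects deserve comment. First, Eq. (6) does not apply inside the crossing region. The branch populations there change no faster than $O(\Lambda)$. For $\Lambda T\lesssim1$, the resulting error in $Z$ and $X$ is of order $\Lambda/(R+\Gamma)$ times the fraction of time spent in the region. This fraction is $O(\kappa)$ for a transverse passage and $O(\sqrt\kappa)$ near grazing.

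Second, each incoherent electron flip tilts the nuclear quantization axis and removes a fraction of order $A_\perp^2/\omega_C^2$ of $P_C$. For generic couplings, the ratio of this loss to the transfer in Eq. (2) is of order $\Lambda T\,v/(2\pi J^2)$. It is small for adiabatic pairs when $\Lambda T\lesssim1$.

Third, the P1 nitrogen can flip along with the electrons, as observed in Ref. [7]. Let $a\ge2\pi\times81$ MHz be its hyperfine splitting, $\omega_N$ its Larmor frequency and $Q$ its quadrupole constant. Projections $k\ne k'$ shift $\delta_\pm$ by amounts differing by $|k-k'|a$, so $\Omega_k+\Omega_{k'}\ge|k-k'|a$. The upper branch for $k$ therefore lies above the lower branch for $k'$ by at least $|k-k'|(a/2-\omega_N-|Q|)$. This is positive below 11 T. In that range, resonant nitrogen flips connect only upper with upper or lower with lower branches, and leave $Z$ and $N$ unchanged.

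## APPENDIX B

For perpendicular spinning, write $L=h-\frac12+h\cos\psi$ with $\frac14\le h\le\frac34$. Multiply $L$ by the function equal to $+1$ for $|\psi|<\psi_0$ and $-1$ elsewhere, and average. For any $\psi_0\in[0,\pi]$ this gives

$$M\ \ge\ \frac12-\frac{\psi_0}{\pi}+h\left[\frac{2(\psi_0+\sin\psi_0)}{\pi}-1\right].\tag{B.1}$$

Equality holds when $\psi_0$ is the zero of $L$, which yields the closed form in Eq. (10).

The choice $\psi_0=0.832$ makes the bracket positive and gives $M\ge0.235$. The choice $\psi_0=0.305\pi$ gives $M\ge0.195+0.13h=0.13(2+\bar L)$, and hence $P_C\ge0.39$.

Because $M$ is convex in $h$ and $2+\bar L$ is linear and positive, their ratio is largest at an endpoint. The endpoint values of $P_C$ are $3/7$ and $0.672$, which gives the upper limit.

To obtain $W$, treat the P1 positions as uniformly distributed. The mean number of P1 centers with coupling larger than $|J|$ is then $J_0/|J|$, where

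$$J_0=\frac{4\pi}{3}\rho_{\rm P1}C_e\,\frac{\sqrt2}{4}\left\langle|1-3\cos^2\vartheta|\right\rangle=\frac{4\sqrt2\,\pi}{9\sqrt3}\,\rho_{\rm P1}C_e .$$

At 20 ppm, $J_0/2\pi=0.21$ MHz. Retaining only the NV contribution to $A_\perp$,

$$\langle p\rangle=\int_0^{\omega_C/2}\frac{J_0\,dJ}{J^2}\,p=\frac{\pi^2A_\perp^2J_0}{8\,\omega_Cv}.\tag{B.2}$$

The sum of $1/v$ over passages, per unit time, equals the time average of the Dirac function $\delta(DL)$. Its powder average is $1/(\sqrt3D)$. Combining this with Eqs. (2) and (B.2) gives $W$ in Eq. (12). For point-dipole couplings beyond $r_c$, one has $\sum_j\langle A_{\perp,j}^2\rangle=8\pi\rho_CC_n^2/(5r_c^3)$, with $C_n/2\pi=19.9$ kHz nm³.

Couplings below an adiabaticity threshold $J_a$ carry a fraction $(2/\pi)\arcsin(2J_a/\omega_C)$ of the integral (B.2), or 7% in the example of Section II. The weight is integrable, and almost every pair has $J\ne0$ at all of its passages. The total weight of pairs that violate condition 3 therefore vanishes as $J_a/\omega_C\to0$.

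Finally, Eq. (1) follows from the characteristic polynomial $\lambda^3-c_1\lambda+c_0$ of the traceless NV Hamiltonian, where

$$c_1=\frac{D^2}{3}+\omega_e^2,\qquad c_0=\frac{2D^3}{27}-\frac23D\omega_e^2L.$$

Two roots differ by $g$ if and only if $g^2(3c_1-g^2)^2=4c_1^3-27c_0^2$. Setting $g=\omega_e$ reduces this to $36\,\omega_e^2L^2=D^2(1+8L)$.
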